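\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{{\rm e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf Well posedness and series representations\\ for linear evolution PDEs on a finite interval}

\vspace{3mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider linear evolution equations with constant coefficients, of any spatial order $n\ge2$, on the interval $0<x<L$, with $n$ {\em arbitrary} linear two-point boundary conditions. We give explicit necessary and sufficient conditions for well posedness, both for smooth data and in $L^2$.

We then prove that, when the boundary conditions are homogeneous, the solution of {\em every} well posed problem is the sum of its eigenfunction series at every positive time. This includes the problem for the linearised KdV equation, and the other odd order problems, that have been believed to admit only an integral representation. For time-dependent boundary data, we determine exactly which problems retain a series representation.
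\end{abstract}

\section{Introduction}

A scalar linear evolution equation with constant coefficients has the form
\begin{equation}\label{pde}
q_t+\omega(-i\partial_x)q=0,\qquad \omega(k)=c_nk^n+\dots+c_0,\quad c_n\ne0 .
\end{equation}
Three problems on $0<x<L$ will serve as illustrations:

\vspace{2mm}
{\bf (a)} $iq_t+q_{xx}=0$, with $q(0,t)=0$ and $q_x(0,t)=q_x(L,t)$;

{\bf (b)} $q_t+iq_{xxxx}=0$, with $q=q_{xx}-\beta q_x=0$ at $x=0$ and $q=q_{xx}=0$ at $x=L$, where $\beta\in\C$;

{\bf (c)} $q_t+q_{xxx}+q_x=0$, with $q(0,t)=q(L,t)=q_x(L,t)=0$.

\vspace{2mm}
Fokas and Pelloni \cite{FP} represented the solutions of uncoupled problems of any order by contour integrals. They stated that for (c), and for odd order problems in general, the solution cannot be written as a series. We shall see that with homogeneous boundary conditions it always can, and we shall find the precise sense in which their statement is correct.

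\subsection*{Notations}
Throughout, $n\ge2$, the coefficients of $\omega$ are complex, and
\begin{equation}\label{H}
\Re(c_nk^n)\ge0\quad\mbox{for real }k .
\end{equation}
This is weaker than the assumption $\Re\omega\ge0$ on $\mathbb R$ made in \cite{FP}.

\begin{itemize}
\item[(i)] The boundary conditions are given by $n$ linearly independent forms,
$$Uu=\sum_{r=0}^{n-1}\big(a_ru^{(r)}(0)+b_ru^{(r)}(L)\big),\qquad a_r,b_r\in\C^n .$$
We set $a(k)=\sum a_r(ik)^r$, $b(k)=\sum b_r(ik)^r$ and $\A=-\omega(-i\partial_x)$. The operator $A$ on $L^2(0,L)$ is $\A$ with domain $\{u\in H^n:Uu=0\}$.

\item[(ii)] We write $s=\rho^n$, so that $\Re s>0$ corresponds to $|\arg\rho|<\pi/2n$. For large $|\rho|$ the roots of $\omega(k)+s=0$ are distinct, and are given by convergent Laurent series
$$k_j=\alpha_j\rho+\kappa+O(1/\rho),\qquad c_n\alpha_j^n=-1,\quad \kappa=-c_{n-1}/(nc_n).$$
By (\ref{H}), no $\alpha_j\rho$ is real when $\Re s>0$. Put $\varepsilon_j={\rm sign}\Im\alpha_j$ and $w_j=\varepsilon_j\alpha_j\rho$. Then $\Im w_j>0$ for $|\arg\rho|<\pi/2n$.

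\item[(iii)] $M$ and $M'$ are the $n\times n$ matrices with columns
$$
\begin{array}{lll}
M_j=a(k_j),& M'_j=\e^{iL(k_j-\alpha_j\rho)}b(k_j),&\mbox{if }\varepsilon_j=1,\\[1mm]
M_j=b(k_j),& M'_j=\e^{-iL(k_j-\alpha_j\rho)}a(k_j),&\mbox{if }\varepsilon_j=-1.
\end{array}
$$
Their entries are meromorphic at $\rho=\infty$. If $\det M\not\equiv0$, we define $S=M^{-1}M'$.

\item[(iv)] An index $j$ is {\em critical} for one of the rays $\arg\rho=\pm\pi/2n$ if $w_j$ is real on that ray, which is then also called critical. If $n$ is odd, each ray has one critical index. If $n$ is even and $\Re c_n=0$, one ray has two and the other has none. If $\Re c_n>0$, there are none.

The critical indices of a ray have the same $w_j$, which we call $w$. They select a principal submatrix $\Sigma(w)$ of $S$, of size one or two, whose eigenvalues we denote by $\mu_l(w)$.
\end{itemize}

\subsection*{Statement of the problem}
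{\em Let $q$ satisfy (\ref{pde}) for $0<x<L$ and $0<t<T$, with
\begin{equation}\label{data}
q(x,0)=q_0(x),\qquad Uq(\cdot,t)=h(t).
\end{equation}
Smooth data are called compatible if $h^{(j)}(0)=U\A^jq_0$ for all $j\ge0$. We ask:

{\bf (i)} For which $\omega$ and $U$ is this problem well posed?

{\bf (ii)} When is its solution given by a series in the root functions (eigenfunctions and associated functions) of $A$?}

\subsection*{The results}
The answer to the first question involves two conditions. The inequalities are required for large real $w$ on each critical ray.
\begin{itemize}
\item[(W)] $\det M\not\equiv0$, and $|\mu_l(w)|\le1+C|w|^{1-n}$ for each $l$.
\item[(L)] $S$ is bounded at $\rho=\infty$ and, if $\Sigma$ has size two,
$$\|\Sigma-\mu_1I\|\le C\Big(|\mu_1-\mu_2|+\big|1-|\mu_1|\big|+|w|^{1-n}\Big).$$
\end{itemize}
The $\mu_l$ have convergent expansions in powers of $w^{-1/2}$. Thus, once $\det M\not\equiv0$ is known, both conditions are decided by finitely many expansion coefficients.

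\vspace{2mm}
{\it Well posedness and the integral representation}

\begin{theorem}\label{T1}
The following are equivalent.
\begin{itemize}
\item[{\rm(1)}] For some $T>0$, the problem with $h=0$ has a solution in $\mathcal X=C([0,T];H^n)\cap C^1([0,T];L^2)$ for every smooth $q_0$ that vanishes to infinite order at $0$ and $L$.
\item[{\rm(2)}] For every $T>0$ and all smooth compatible data there is a unique solution in $C^\infty([0,L]\times[0,T])$, and it depends continuously on the data.
\item[{\rm(3)}] Condition {\rm(W)} holds.
\end{itemize}
The solution is then given by the integral (\ref{integral}).
\end{theorem}

Such a problem will be called {\em well posed}. A well posed problem is called {\em degenerate} if $n$ is odd and $\Sigma\equiv0$. We show in Section 2 that the uncoupled odd order problems of \cite{FP} are all degenerate.

\vspace{2mm}
{\it The series representation}

\begin{theorem}\label{T2}
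Let the problem be well posed. The eigenvalues of $A$ can be divided into finite groups, with Riesz projections $P_m$, so that the following hold.
\begin{itemize}
\item[{\rm(1)}] All but finitely many $P_m$ have rank one if $n$ is odd, and rank at most two if $n$ is even.
\item[{\rm(2)}] If $h=0$ and $q_0$ is smooth and compatible, then
\begin{equation}\label{series}
q(\cdot,t)=\sum_m\e^{tA}P_mq_0\qquad\mbox{for every }t>0 .
\end{equation}
The series converges absolutely and uniformly, with all derivatives, on $[0,L]\times[t_0,T]$ for each $t_0>0$. The root functions of $A$ are complete in $L^2$.
\item[{\rm(3)}] In the degenerate case, $\sum_m\|\e^{tA}P_m\|_{L^2\to L^2}<\infty$ for every $t>0$.
\end{itemize}
\end{theorem}

Here $\e^{tA}P_m$ is the exponential of $A$ on the finite-dimensional range of $P_m$. The next theorem shows that neither $t>0$ nor $h=0$ can be dropped, and identifies the problems for which they are needed.

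\begin{theorem}\label{T3}
Let the problem be well posed.
\begin{itemize}
\item[{\rm(1)}] If it is not degenerate then, for all smooth compatible data and all $t\ge0$, $q(\cdot,t)=\sum_mP_mq(\cdot,t)$ in the sense of distributions on $(0,L)$. The terms are given in terms of the data by (\ref{terms}).
\item[{\rm(2)}] If it is degenerate, there is a smooth solution $q$ such that, for no $t$ and on no subinterval, is $q(\cdot,t)$ the sum of a series $\sum\phi_m$ with $\phi_m\in{\rm ran}\,P_m$, even in the sense of distributions. Moreover (\ref{series}) fails at $t=0$ for every nonzero $q_0\in C_c^\infty(0,L)$.
\end{itemize}
\end{theorem}

\vspace{2mm}
{\it Square integrable data}

\begin{theorem}\label{T4}
The operator $A$ generates a $C_0$-semigroup on $L^2(0,L)$ if and only if {\rm(W)} and {\rm(L)} hold. In that case (\ref{series}) converges unconditionally in $L^2$ to $\e^{tA}q_0$, for every $q_0\in L^2$ and $t>0$.
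\end{theorem}

\subsection*{Earlier work}
Well posedness for simple uncoupled conditions was studied by Pelloni \cite{Pel}. For {\em monomial} symbols and general conditions, Smith \cite{Sm1,Sm2} gave a criterion in terms of the decay of certain meromorphic functions and the location of the zeros of a determinant. The scale $|w|^{1-n}$ in (W) already appears there, and third order non-Robin problems are classified explicitly. Aitzhan, Bhandari and Smith \cite{ABS} extended the transform method to general symbols, and recorded the equivalence between its success and well posedness as open in general. Theorem \ref{T1} characterises well posedness in this generality.

Fokas and Smith \cite{FS} divided well posed problems with homogeneous boundary conditions into those that have a series representation and those that have only an integral one. They also left open the completeness of the root functions. By Theorem \ref{T2}, the second class is empty and completeness always holds.

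The divergence of eigenfunction expansions {\em at $t=0$} for irregular uncoupled conditions, and the analyticity of their sums when they converge, go back to Jackson, Hopkins and Khromov \cite{Ja,Ho,Kh}; see also \cite{Pap}. The proof of Theorem \ref{T3}(2) uses this idea. For uncoupled conditions, completeness is due to Shkalikov \cite{Sh1}, and Abel--Lidskii summability was studied in \cite{KS,Tr}. Since (\ref{series}) is an Abel--Lidskii mean of order one, those papers are the closest antecedents of Theorem \ref{T2}, and they may overlap with it for particular uncoupled problems. For Birkhoff regular conditions, convergence follows from Shkalikov's basis theorem \cite{Sh2}.

Generation of semigroups has been characterised for Laplacians \cite{HM}, and for contraction semigroups of higher order port-Hamiltonian systems \cite{LZM}. Condition (L) is modelled on the Kreiss matrix theorem. The form of the resolvent in Section 2, Lemma \ref{orth}, and the argument that $S$ must be bounded follow Minkin \cite{Mi}.

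\section{The elements of the method}

From now on $|\rho|$ is large. The letters $c$, $C$ and $B$ denote positive constants that may change from line to line, and a quantity is {\em negligible} if it is $O(\e^{-c|\rho|})$. We write $\langle f,g\rangle=\int_0^Lfg\,dx$ and $\check f(x)=f(L-x)$. Unlabelled norms of functions are $L^2$ norms.

A basis of solutions of $\A u=su$ is
$$e_j(x)=\e^{ik_jx}\quad(\varepsilon_j=1),\qquad e_j(x)=\e^{ik_j(x-L)}\quad(\varepsilon_j=-1).$$
Put $Ev=\sum v_je_j$, $z_j=\e^{iLw_j}$ and $Z={\rm diag}(z_j)$. Then
\begin{equation}\label{UE}
UE=M+M'Z .
\end{equation}
A particular solution of $(s-\A)u=f$ is
$$
Kf(x)=\sum_{\varepsilon_j=1}\frac{i}{\omega'(k_j)}\int_0^x\e^{ik_j(x-y)}f(y)\,dy-\sum_{\varepsilon_j=-1}\frac{i}{\omega'(k_j)}\int_x^L\e^{ik_j(x-y)}f(y)\,dy .
$$
Indeed, $\sum_jk_j^r/\omega'(k_j)$ equals $0$ for $r\le n-2$ and $1/c_n$ for $r=n-1$. In particular, the first $n-1$ derivatives of $Kf$ are obtained by differentiating only the exponentials. Hence
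\begin{equation}\label{UK}
UKf=M'g,\qquad g_j=\gamma_j\langle e_j,\check f\rangle,\qquad
\gamma_j=\frac{i\varepsilon_j\e^{-i\varepsilon_jL(k_j-\alpha_j\rho)}}{\omega'(k_j)},
\end{equation}
and $|\gamma_j|\asymp|\rho|^{1-n}$. For $\Re s\ge0$ it follows that $|UKf|\le C\|f\|$ and $\|Kf\|_{H^n}\le C|s|\,\|f\|$.

When $\det M\not\equiv0$, define
$$\Delta(\rho)=\det(I+SZ),\qquad G=(I+SZ)^{-1}S .$$
If $\Delta(\rho)\ne0$, the unique solution of $(s-\A)u=f$, $Uu=v$ is $R(s)f+V(s)v$, where
\begin{equation}\label{res}
R(s)f=Kf-EGg,\qquad V(s)=E(I+SZ)^{-1}M^{-1}.
\end{equation}
Thus $R(s)=(s-A)^{-1}$.

\begin{lemma}\label{orth}
Let $u=\sum u_j$, where $u_j$ is a multiple of $\e^{ik_jx}$. If $\mathcal I$ is an interval of length $1/|\rho|$ and $x_0\in\mathcal I$, then
$$\int_{\mathcal I}|u|^2\asymp|\rho|^{-1}\sum_j|u_j(x_0)|^2 .$$
Consequently $\|Ev\|^2\asymp\sum|v_j|^2\|e_j\|^2$. If $\Im w_j\ge0$, then $\|e_j\|^2\asymp(1+\Im w_j)^{-1}$.
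\end{lemma}

\begin{proof}
Rescale $\mathcal I$ to unit length. The exponents $k_j/|\rho|$ are bounded and uniformly separated, so by compactness the Gram matrix of the exponentials is bounded above and below. The second assertion follows by covering $(0,L)$ with such intervals. The third follows from $\varepsilon_jk_j=w_j+O(1)$.
\end{proof}

\begin{lemma}\label{bessel}
Let the points $\rho_m$ lie within distance one of the sector $|\arg\rho|\le\pi/2n$. Suppose that every disc of radius $r\ge1$ contains at most $C_0r$ of them. Then $\sum_m|\langle e_j(\cdot,\rho_m),f\rangle|^2\le C\|f\|^2$, where $C$ depends on the points only through $C_0$.
\end{lemma}

\begin{proof}
We have $\langle e_j,f\rangle=F(\varepsilon_jk_j)$, where $F(k)$ is $\int_0^L\e^{ikx}f\,dx$ or $\int_0^L\e^{ikx}\check f\,dx$. The points $\varepsilon_jk_j(\rho_m)$ lie in a fixed half plane $\Im k\ge-C_1$. The norm of $F$ in the Hardy space of $\Im k>-C_1-1$ is at most $C\|f\|$. A square with one side on the boundary of this half plane contains a number of the points at most proportional to its side. Carleson's embedding theorem \cite[Ch.~II]{Ga} states that this implies the required inequality.
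\end{proof}

\subsubsection*{Reversal of time}
Let $n$ be odd. When $s$ crosses an imaginary half axis, only the critical $\alpha_j\rho$ crosses the real axis. By Cramer's rule, $\Sigma\det M$ equals, up to a nonvanishing factor, the determinant obtained from $M$ by exchanging $a$ and $b$ in the critical column. This is the determinant of (iii) for the symbol $-\omega$, which also satisfies (\ref{H}). Therefore $\Sigma$ vanishes identically for both critical rays or for neither. It does so exactly when the determinant for $-\omega$ vanishes identically.

\subsubsection*{Uncoupled conditions}
Let $N$ be the number of $j$ with $\varepsilon_j=1$. Prescribe any $N$ independent conditions at $x=0$ and any $n-N$ at $x=L$. Row operations do not change $S$, so we may assume that the conditions at each end have distinct orders $m_l$, and we may divide each row by $\rho^{m_l}$. Then $M'$ is bounded, and $M$ tends to a block diagonal matrix whose blocks are $(\alpha_j^{m_l})$, up to nonzero row factors.

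The $\alpha_j$ with a given sign $\varepsilon_j$ form a geometric progression with ratio $\zeta=\e^{2\pi i/n}$. Each block is therefore a row multiple of a Vandermonde matrix in the distinct numbers $\zeta^{m_l}$. Hence $\det M\not\equiv0$ and $S$ is bounded. Also $S_{ij}=0$ whenever $\varepsilon_i=\varepsilon_j$. Thus, {\em for odd $n$, $\Sigma\equiv0$ and both {\rm(W)} and {\rm(L)} hold.} This covers example (c).

\subsubsection*{Example (a)}
The roots are $\pm w$, and $a(k)=(1,ik)^{\rm T}$, $b(k)=(0,-ik)^{\rm T}$. Hence
$$
M=\begin{pmatrix}1&0\\iw&iw\end{pmatrix},\quad M'=\begin{pmatrix}0&1\\-iw&-iw\end{pmatrix},\quad
\Sigma=S=\begin{pmatrix}0&1\\-1&-2\end{pmatrix}.
$$
Here $\mu_1=\mu_2=-1$ but $\Sigma\ne-I$. Thus (W) holds and (L) fails.

\subsubsection*{Example (b)}
The roots are $\pm w$ and $\pm iw$, with $w>0$ on the critical ray. Expressing $a(-w)$ through $a(w)$ and $a(iw)$, and noting that $b(w)=b(-w)$, we find
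$$
\Sigma=\begin{pmatrix}0&r\\1&0\end{pmatrix},\qquad r=\frac{2w+(1-i)\beta}{2w+(1+i)\beta}.
$$
We have $\mu_l=\pm\sqrt r$ and $|r|=1+w^{-1}\Im\beta+O(w^{-2})$, with $|r|=1$ for real $\beta$. Thus (L) always holds, while (W) holds if and only if $\Im\beta\le0$.

\section{The zeros of $\Delta$}

In this section we assume only that $\det M\not\equiv0$. Since $\Delta\to1$ as $\rho\to+\infty$, $A$ has compact resolvent. Its characteristic determinant is an entire function of $s$ bounded by $C\exp(C|s|^{1/n})$, and its zeros are the eigenvalues, with their algebraic multiplicities \cite[Ch.~I]{Na}. The large eigenvalues are therefore the numbers $\rho^n$ with $\Delta(\rho)=0$, with the same multiplicities. By Jensen's formula,
\begin{equation}\label{count}
\#\{\mbox{eigenvalues with }|s|\le r\}\le Cr^{1/n}\qquad(r\ge1).
\end{equation}

For odd $n$, let $p=1$ and $\Omega=\{|\arg\rho|\le\pi/n\}$. For even $n$, let $p=2$ and let $\Omega$ be the sector on which all $\Im w_j\ge0$; its opening is also $2\pi/n$. In both cases $\Omega$ contains $|\arg\rho|\le\pi/2n$, and $\rho\mapsto\rho^n$ maps it onto the plane. Let $d(\rho)$ be the smaller of $1$ and the distance from $\rho$ to the zeros of $\Delta$.

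\begin{lemma}\label{zeros}
There is $\delta>0$ such that, for all large $\rho$ within distance one of $\Omega$, the disc of radius $\delta$ about $\rho$ contains at most $p$ zeros of $\Delta$, counted with multiplicity, and
$$|\Delta(\rho)|\ge\delta\,d(\rho)^p .$$
If $n$ is odd and $\Sigma\equiv0$, the eigenvalues satisfy $s/|s|\to-1$ as $|s|\to\infty$.
\end{lemma}

\begin{proof}
Expand $\Delta=\sum_{\mathcal J}S_{\mathcal J}\prod_{j\in\mathcal J}z_j$, where the $S_{\mathcal J}$ are the principal minors of $S$. We treat each half of $\Omega$, together with a bounded neighbourhood of it, separately.

If $n$ is even, the $w_j$ coincide in pairs, and consecutive pairs are separated by the angle $2\pi/n$. On each half of $\Omega$, all $z_j$ are negligible except for one pair, whose common value $z$ is bounded. Hence $\Delta=1+\phi_1z+\phi_2z^2$ up to negligible terms, with $\phi_1,\phi_2$ meromorphic at infinity.

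If $n$ is odd, label the roots so that $\arg w_j=(2j-1)\pi/2n+\psi$, where $\psi=\arg\rho$. Consider $0\le\psi\le\pi/n$; the other half is symmetric. For $j\le n-1$ the factor $z_j$ is negligible. Moreover
$$
\Im(w_j+w_n)=2|w_n|\,\sin\Big(\frac{(j+n-1)\pi}{2n}+\psi\Big)\cos\frac{(n-j)\pi}{2n}.
$$
Thus $z_jz_n$ is negligible for $j\le n-2$, and $z_{n-1}z_n$ is negligible except near $\psi=\pi/n$. Up to negligible terms,
$$\Delta=1+S_{nn}z_n+S_{\{n-1,n\}}z_{n-1}z_n .$$
Here $S_{nn}=\Sigma$. If $\Sigma\not\equiv0$, the third term is a negligible multiple of the second. If $\Sigma\equiv0$, the second term is absent, and $\Delta\to1$ on $\psi\le\pi/n-\psi_0$ for every $\psi_0>0$. This proves the last assertion.

In all cases we have obtained
$$
\Delta=\sum_{l=0}^p\phi_l(\rho)\e^{\lambda_l\rho}+O\big(\e^{-c|\rho|}\Theta(\rho)\big),\qquad \Theta=\max_l|\phi_l\e^{\lambda_l\rho}|\ge1,
$$
with distinct $\lambda_l$ and with $\phi_l$ meromorphic at infinity. Let $\rho_m\to\infty$. Along a subsequence, $\Delta(\rho_m+v)/\Theta(\rho_m)$ converges uniformly for $|v|\le1$ to $\sum_{l=0}^pd_l\e^{\lambda_lv}$, where $\max|d_l|=1$. By the Vandermonde determinant, this limit vanishes at $v=0$ to some order $p'\le p$. By Hurwitz's theorem, on a fixed small disc,
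$$\Delta(\rho_m+v)=\Theta(\rho_m)\,F_m(v)\prod_{l=1}^{p'}(v-v_{m,l}),\qquad |F_m|\ge c,$$
for large $m$. Since $|v_{m,l}|\ge d(\rho_m)$, the points $\rho_m$ cannot violate the lemma with $\delta=1/m$. Hence some $\delta>0$ works.
\end{proof}

The following estimate is the basis of the series representation. It allows the resolvent to grow exponentially, but only where $\e^{st}$ decays much faster.

\begin{lemma}\label{bound}
If $|s|$ is large and $s$ is at distance at least one from the spectrum, then
\begin{equation}\label{key}
\begin{gathered}
\|R(s)\|_{L^2\to H^n}+\|V(s)\|_{\C^n\to H^n}\le C|s|^B\e^{C\eta(s)},\\
\eta(s)=|s|^{-1+1/n}\max(0,-\Re s).
\end{gathered}
\end{equation}
The exponential factor can be omitted if $n$ is even or $\Sigma\not\equiv0$.
\end{lemma}

\begin{proof}
Take $\rho\in\Omega$. The hypothesis gives $d(\rho)\ge c|\rho|^{1-n}$, so $1/\Delta$ is polynomially bounded by Lemma \ref{zeros}. If $n$ is even, all $\Im w_j\ge0$. If $n$ is odd, then
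$$-\Im w_j\le C|\rho|\max(0,|\arg\rho|-\pi/2n)\le C\eta(s).$$
So every exponential occurring in $K$, $E$, $Z$ and $g$ is bounded by $C$ for even $n$, and by $C\e^{C\eta}$ for odd $n$. Now use (\ref{res}) and Cramer's rule. If $n$ is odd and $\Sigma\not\equiv0$, the estimate also applies to the symbol $-\omega$, and this gives a polynomial bound for $\Re s\le0$.
\end{proof}

We next locate the zeros with $\Re s\ge0$. Put $y_*=|\rho|^{1-n}\Re s$. Since $\Re s=|\rho|^n\cos(n\arg\rho)$, we have $\Im w_j\ge cy_*$ for all $j$. Divide the sector $|\arg\rho|\le\pi/2n$ into two halves. On a half bounded by a noncritical ray, $Z$ is negligible. On a half bounded by a critical ray, put $y=\Im w$ and $z=\e^{iLw}$. There the noncritical $z_j$ are negligible, and
\begin{equation}\label{factor}
y\asymp y_*,\qquad \Delta=\prod_l\big(1+z\mu_l(w)\big)+O(\e^{-c|\rho|}).
\end{equation}

\begin{lemma}\label{loc}
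If {\rm(W)} holds, there is $\sigma_0>1$ such that all eigenvalues satisfy $\Re s\le\sigma_0-1$ and, in (\ref{factor}),
\begin{equation}\label{contr}
|z\mu_l(w)|\le\e^{-Ly/2}\qquad\mbox{for }\Re s\ge\sigma_0 .
\end{equation}
If {\rm(W)} fails, there are arbitrarily large eigenvalues with $\Re s\ge c|s|^{1/2n}$.
\end{lemma}

\begin{proof}
Each $\mu=\mu_l$ that is not identically zero has a convergent Laurent expansion in $w^{-1/2}$. Hence $(\log\mu)'=O(1/|w|)$, and
\begin{equation}\label{logmu}
\log|\mu(w)|=\log|\mu(\Re w)|+O(|y|/|w|).
\end{equation}
If (W) holds, then $\log|\mu(w)|\le Ly/2$ as soon as $\Re s$ is large, because $y\asymp|w|^{1-n}\Re s$. This gives (\ref{contr}). It follows that $|1+z\mu_l|\ge c|w|^{1-n}$, so $\Delta\ne0$ by (\ref{factor}).

Suppose that (W) fails for $\mu$. On the ray, $\log|\mu|$ is a multiple of $\log|w|$ plus a real power series in $|w|^{-1/2}$. Therefore $\log|\mu|\ge c|w|^{3/2-n}$ there. For each large integer $m$ of the appropriate sign, the contraction principle gives a solution of
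$$iLw+\log\mu(w)=(2m+1)\pi i$$
within $O(\log|m|)$ of $(2m+1)\pi/L$. Taking real parts and using (\ref{logmu}), we obtain $y\ge c|w|^{3/2-n}$. At this point $1+z\mu=0$, so $\Delta$ is negligible. By Lemma \ref{zeros}, $\Delta$ has a zero at negligible distance. That zero gives an eigenvalue with $\Re s\ge c|w|^{1/2}$.
\end{proof}

\section{The integral representation of the solution}

We prove Theorem \ref{T1}. It is clear that (2) implies (1).

\subsubsection*{Condition (W) is sufficient}
By Lemmas \ref{bound} and \ref{loc}, $R$ and $V$ are holomorphic and polynomially bounded for $\Re s\ge\sigma_0$, if $\sigma_0$ is large. Extend $h$ smoothly to $[0,\infty)$ with compact support, and let $\tilde h$ be its Laplace transform. Define, for $t>0$,
\begin{equation}\label{integral}
q(\cdot,t)=\lim_{r\to\infty}\frac1{2\pi i}\int_{\sigma_0-ir}^{\sigma_0+ir}\e^{st}Q(s)\,ds,\qquad Q(s)=R(s)q_0+V(s)\tilde h(s).
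\end{equation}
For any $J$, the function $u=\sum_{j<J}s^{-j-1}\A^jq_0$ satisfies $(s-\A)u=q_0-s^{-J}\A^Jq_0$. By compatibility, $Uu=\tilde h(s)+O(|s|^{-J})$. Hence
\begin{equation}\label{expand}
Q(s)=\sum_{j<J}s^{-j-1}\A^jq_0+s^{-J}R(s)\A^Jq_0+V(s)(\tilde h-Uu).
\end{equation}
The last two terms are $O(|s|^{B-J})$ in $H^n$. As $J$ is arbitrary, $q$ extends to an element of $C^\infty([0,\infty);H^n)$ with $q(\cdot,0)=q_0$ and with Laplace transform $Q$. The identities $(s-\A)Q=q_0$ and $UQ=\tilde h$ give (\ref{pde}) and (\ref{data}). Smoothness in $x$ follows from $\A^jq=\partial_t^jq$. Each of these estimates involves finitely many derivatives of the data, which gives continuous dependence.

For uniqueness, let $q\in\mathcal X$ have zero data, and put $\Phi(s)=\int_0^T\e^{s(T-t)}q(\cdot,t)\,dt$. This entire function is bounded for $\Re s\le\sigma_0$, and equals $-R(s)q(\cdot,T)$ for $\Re s\ge\sigma_0$. It is therefore a polynomial. Since it tends to zero as $s\to-\infty$, it vanishes, and so $q=0$.

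\subsubsection*{Condition (W) is necessary}
Assume (1), and let $\mathcal F$ be the Fr\'echet space of initial data appearing there. The solutions in $\mathcal X$ with $h=0$ and $q_0\in\mathcal F$ form a Fr\'echet space, with the norm of $\mathcal X$ and the $C^\ell$ norms of $q_0$. This space maps onto $\mathcal F$. By the open mapping theorem, there is $\ell$ such that every $q_0\in\mathcal F$ has a solution with $\|q\|_{\mathcal X}\le C\|q_0\|_{C^\ell}$.

Fix a coordinate vector $v\in\C^n$ and a polynomial $u_0$ with $Uu_0=v$. Let $|s|$ be large and
\begin{equation}\label{logreg}
\Re s\ge(4\ell+2)T^{-1}\log|s| .
\end{equation}
Put $f=(s-\A)u_0$. Cutting $f$ off within distance $|s|^{-4}$ of the endpoints gives $f_1\in\mathcal F$ with
$$\|f-f_1\|\le C/|s|,\qquad \|f_1\|_{C^\ell}\le C|s|^{4\ell+1}.$$
Let $q$ be a solution with initial value $f_1$ that obeys the bound above. Set
$$f_2=f-f_1+\e^{-sT}q(\cdot,T),\qquad u=u_0-\int_0^T\e^{-st}q(\cdot,t)\,dt-Kf_2 .$$
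Then $\|f_2\|\le C/|s|$, and
$$(s-\A)u=0,\qquad Uu=v+O(1/|s|),\qquad \|u\|\le C|s|^B .$$
Apply this to each coordinate vector. In the region (\ref{logreg}), $U$ maps the $n$-dimensional kernel of $s-\A$ bijectively onto $\C^n$, and $\|u\|\le C|s|^B|Uu|$ on that kernel. In particular, the region contains no large eigenvalues.

Suppose that $\det M\equiv0$. For $\rho\to+\infty$, choose a unit vector $v$ with $Mv=0$. By (\ref{UE}), $UEv=M'Zv$ is negligible, whereas $\|Ev\|\ge c\rho^{-1/2}$ by Lemma \ref{orth}. This is a contradiction, so $\det M\not\equiv0$. Lemma \ref{loc} now shows that (W) holds. \qed

\section{The series representation}

\subsubsection*{The groups of eigenvalues}
Surround each eigenvalue $s$ by the closed disc of radius $\delta_0(1+|s|)^{1-1/n}$, where $\delta_0$ is small and fixed. A {\em group} is the set of eigenvalues in one connected component of the union of these discs.

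By (\ref{count}), the discs that meet the annulus $r\le|s|\le2r$ have total diameter at most $C\delta_0r<r$ when $r$ is large. Hence there are circles $|s|=r_l\to\infty$ that meet no disc, and every group is finite.

If a distant group had total multiplicity greater than $p$, it would give $p+1$ zeros of $\Delta$ within distance $C\delta_0<\delta$ of a point of $\Omega$. This contradicts Lemma \ref{zeros}, and proves Theorem \ref{T2}(1).

Let $s_m$ be a member of the $m$th group. For large $m$, let $\mathcal C_m$ be the boundary of the union of the unit discs centred at its members. This contour has bounded length and lies in $\Re s\le\sigma_0$. Estimate (\ref{key}) holds on it, and
\begin{equation}\label{proj}
\e^{tA}P_m=\frac1{2\pi i}\oint_{\mathcal C_m}\e^{st}R(s)\,ds .
\end{equation}
By (\ref{count}), $\sum(1+|s_m|)^{-1}<\infty$.

\subsubsection*{Proof of Theorem \ref{T2}}
Fix $t_0>0$. Since $n\ge2$, for large $|s|$ we have $C\eta(s)\le\frac12t_0\max(0,-\Re s)$. Thus, on the circles $|s|=r_l$ and on the contours $\mathcal C_m$,
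\begin{equation}\label{damp}
|\e^{st}|\,\|R(s)\|_{L^2\to H^n}\le C|s|^B\e^{t_0\min(0,\Re s)/2}
\end{equation}
whenever $\Re s\le\sigma_0$ and $t_0\le t\le T$.

When $h=0$, compatibility means that $Uu=0$ in (\ref{expand}), so the last term there is absent. Close the contour in (\ref{integral}) by the arc $|s|=r_l$, $\Re s\le\sigma_0$. The finite sum in (\ref{expand}) contributes $o(1)$ on this arc, by Jordan's lemma. By (\ref{damp}), the term $s^{-J}R(s)\A^Jq_0$ contributes $O(r_l^{B+1-J})$, which tends to zero for large $J$. The residue theorem gives
$$q(\cdot,t)=\lim_{l\to\infty}\sum_{|s_m|<r_l}\e^{tA}P_mq_0 .$$
Next insert (\ref{expand}) in (\ref{proj}). For large $m$ the finite sum is holomorphic inside $\mathcal C_m$, and so
$$\|\partial_t^j\e^{tA}P_mq_0\|_{H^n}\le C_{j,J}|s_m|^{B+j-J}\qquad(t_0\le t\le T)$$
for all $j$ and $J$. Each term solves (\ref{pde}), so its higher $x$-derivatives are controlled by its $t$-derivatives. This proves the convergence stated in (2).

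For $q_0\in C_c^\infty(0,L)$, the function $q(\cdot,t)$ lies in the closed span of the root functions and tends to $q_0$ as $t\to0$. This proves completeness.

In the degenerate case, Lemma \ref{zeros} gives $\Re s\le-|s_m|/2$ on $\mathcal C_m$ for large $m$. Then (\ref{proj}) and (\ref{damp}) give $\|\e^{tA}P_m\|\le C|s_m|^B\e^{-t_0|s_m|/4}$ for $t_0\le t\le T$, which proves (3). \qed

\subsubsection*{Example (c)}
The function
$$\phi(x,s)=\sum_{j=1}^3\frac{\e^{ik_j(x-L)}}{\omega'(k_j)},\qquad\omega(k)=i(k-k^3),$$
extends to an entire function of $s$, and satisfies the two conditions at $x=L$. The eigenvalues $s_m$ are the zeros of $\phi(0,s)$, and the eigenfunctions are $\phi_m=\phi(\cdot,s_m)$. The reflection $x\mapsto L-x$ transforms $A$ into its transpose. Hence, for all $t>0$,
$$
q(x,t)=\sum_m\e^{s_mt}\,\phi_m(x)\,\frac{\int_0^Lq_0(y)\phi_m(L-y)\,dy}{\int_0^L\phi_m(y)\phi_m(L-y)\,dy}.
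$$
If there are multiple eigenvalues, they are finite in number, and their terms are to be replaced by $\e^{tA}P_mq_0$. By Theorem \ref{T4}, the formula holds for every $q_0\in L^2$.

\subsubsection*{Proof of Theorem \ref{T3}(1)}
Let $f\in L^2$ and $\chi\in C_c^\infty(0,L)$, and let $\A'$ be the formal transpose of $\A$. Integration by parts gives
$$
\langle R(s)f,\chi\rangle=\sum_{j<J}s^{-j-1}\langle f,(\A')^j\chi\rangle+s^{-J}\langle R(s)f,(\A')^J\chi\rangle .
$$
In the nondegenerate case (\ref{key}) holds without the exponential factor. Take $J$ large. Integration over the $\mathcal C_m$ shows that $\sum\langle P_mf,\chi\rangle$ converges absolutely. Integration over $|s|=r_l$ shows that its sum is $\langle f,\chi\rangle$. Now take $f=q(\cdot,t)$.

To compute the terms, note that the equation and (\ref{data}) give
$$
\int_0^t\e^{s(t-\tau)}q(\cdot,\tau)\,d\tau=R(s)\big(\e^{st}q_0-q(\cdot,t)\big)+V(s)\int_0^t\e^{s(t-\tau)}h(\tau)\,d\tau .
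$$
The left side is entire. Integrating around the $m$th group, we obtain
\begin{equation}\label{terms}
P_mq(\cdot,t)=\e^{tA}P_mq_0+\frac1{2\pi i}\oint V(s)\int_0^t\e^{s(t-\tau)}h(\tau)\,d\tau\,ds .
\end{equation}
\qed

\subsubsection*{Proof of Theorem \ref{T3}(2)}
We first show that if $\sum\phi_m$ converges in the sense of distributions on an open interval, then its sum is real analytic there.

For large $m$, $\phi_m$ is zero or an eigenfunction. Write $\phi_m=\sum_ju_j$ as in Lemma \ref{orth}, with $\rho^n=s_m$. Since $s_m/|s_m|\to-1$, we have $|\Im k_j|\ge c|\rho|$ for all $j$.

Let $[x_1-2\theta,x_1+2\theta]$ lie in the interval. By the uniform boundedness principle, there is $\ell$ such that $|\langle\phi_m,\chi\rangle|\le C\|\chi\|_{C^\ell}$ for all $m$ and all test functions $\chi$ supported in this segment. Take
$$\chi(x)=\chi_0\big(|\rho|(x-x_0)\big)\overline{\phi_m(x)},\qquad x_0=x_1\pm\theta,$$
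where $\chi_0\ge0$ is a fixed test function equal to $1$ on $[-1,1]$. Lemma \ref{orth} yields $|u_j(x_1\pm\theta)|\le C|\rho|^{\ell+1}$. Each $u_j$ decays at rate at least $c|\rho|$ from one of these two points towards $x_1$. Hence $\phi_m$ is negligible on a fixed complex disc about $x_1$. By (\ref{count}), the series converges uniformly on that disc, which proves analyticity.

A nonzero function in $C_c^\infty(0,L)$ is not analytic on $(0,L)$, so the assertion about $t=0$ follows.

It remains to construct a smooth solution that is nowhere analytic in $x$. Let $\ell_j=4^j$ and $\xi_j=4\ell_j^2$, and let $\lambda_j=\xi_j+O(1)$ solve $\omega(\lambda_j)=c_n\xi_j^n$. Since $c_n$ is imaginary,
$$q(x,t)=\sum_{j\ge j_0}\e^{-2\ell_j}\,\e^{i\lambda_jx-c_n\xi_j^nt}$$
is a smooth solution of (\ref{pde}). Its initial and boundary values are compatible data.

Differentiate $\ell_j$ times in $x$, and put $\theta=4^{m-j}$. For $m\ne j$, the ratio of the $m$th term to the $j$th has modulus at most
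$$C\exp\big(2\ell_j(\log\theta-\theta+1)+C\ell_j/\xi_{j_0}\big)\le C\e^{-\ell_j|m-j|},$$
provided $j_0$ is large. Here we used $\log\theta-\theta+1\le-0.6|m-j|$. The $j$th term therefore dominates, and $|\partial_x^{\ell_j}q(x,t)|\ge c(\ell_j/\e)^{2\ell_j}$ for large $j$, at every $(x,t)$. This excludes analyticity in $x$ at any point. \qed

\section{Well posed problems in $L^2$}

We prove Theorem \ref{T4}. If $A$ is a generator, then statement (1) of Theorem \ref{T1} holds. We may therefore assume (W) throughout. We work in $\Re s\ge\sigma_0$, with $\sigma_0$ large, and write $s=\sigma+i\tau$.

\subsubsection*{Preliminary estimates}
Let $K^0$ be the operator $K$ for the symbol $c_nk^n$. It is the compression to $(0,L)$ of the Fourier multiplier $(s+c_n\xi^n)^{-1}$. Comparison of kernels gives $K=\e^{i\kappa x}K^0\e^{-i\kappa x}+O(1/|s|)$ in operator norm. By (\ref{H}) and Plancherel's theorem,
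\begin{equation}\label{Kest}
\|K\|\le\frac C\sigma,\qquad \int_{\mathbb R}\big(\|Kf\|^2+\|K^*f\|^2\big)\,d\tau\le\frac C\sigma\|f\|^2 .
\end{equation}
By (\ref{UK}), (\ref{res}) and Lemma \ref{orth},
\begin{equation}\label{RK}
\|R-K\|\asymp|\rho|^{1-n}\max_{i,j}|G_{ij}|\,\|e_i\|\,\|e_j\| .
\end{equation}

Suppose that $S$ is bounded. On a half sector bounded by a noncritical ray, $G$ is then bounded. On a half sector bounded by a critical ray, replace the noncritical $z_j$ by zero. This turns $I+SZ$ into a block triangular matrix with diagonal blocks $I+z\Sigma$ and $I$. Its inverse is polynomially bounded by (\ref{contr}), so the replacement changes $G$ negligibly. The critical block of $G$ becomes $(I+z\Sigma)^{-1}\Sigma$. If $G_{\rm cr}$ denotes the critical block of the original $G$, it follows that
\begin{equation}\label{GS}
\|G\|\le C\big(1+\|(I+z\Sigma)^{-1}\|\big),\qquad \|(I+z\Sigma)^{-1}\|\le C\big(1+\|G_{\rm cr}\|\big).
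\end{equation}
When $\Sigma$ has size two,
\begin{equation}\label{inv}
(I+z\Sigma)^{-1}=\frac{I}{1+z\mu_1}-\frac{z(\Sigma-\mu_1I)}{(1+z\mu_1)(1+z\mu_2)} .
\end{equation}
Since $\Sigma$ and the $\mu_l$ are bounded and holomorphic in a sector about the ray, their values at $w$ and at $\Re w$ differ by $O(y)$. We write
$$X=\|\Sigma-\mu_1I\|,\qquad Y=|\mu_1-\mu_2|+\big|1-|\mu_1|\big|+|w|^{1-n},$$
using the Frobenius norm.

\subsubsection*{Condition (L) is necessary}
If $A$ is a generator, then $\|R(s)\|\le C/\sigma$. By (\ref{Kest}) and (\ref{RK}),
\begin{equation}\label{HY}
|G_{ij}|\,\|e_i\|\,\|e_j\|\le C/y_* .
\end{equation}
As $\rho\to+\infty$ we have $y_*=\rho$ and $\|e_j\|^2\asymp1/\rho$, so $G$ is bounded. Since $SZ\to0$, the matrix $S=(I+SZ)G$ is bounded on the positive axis. Being meromorphic at infinity, it is bounded in all directions.

Now let $\Sigma$ have size two. By (\ref{GS}) and (\ref{HY}),
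\begin{equation}\label{kreiss}
\|(I+z\Sigma)^{-1}\|\le C/y\qquad(y\le1,\ \sigma\ge\sigma_0).
\end{equation}
On the ray, each of $X$ and $Y$ is zero or is asymptotic to a multiple of a power of $|w|$. If (L) fails, then $X/Y\to\infty$. Since $X$ is bounded, $Y\to0$, and $\mu_1$ has a limit of modulus one.

Choose real $\xi\to\infty$ along the ray with $\e^{iL\xi}\mu_1(\xi)<0$. Put $w=\xi+iy$ with $y=C_1Y(\xi)$. For $C_1$ large, this point satisfies $\sigma\ge\sigma_0$. We have $|1+z\mu_l|\le CY(\xi)$ by construction, and $|1+z\mu_l|\ge cY(\xi)$ by (\ref{contr}). Therefore (\ref{inv}) gives
$$\|(I+z\Sigma)^{-1}\|\ge cX(\xi)/Y(\xi)^2-C/Y(\xi),$$
which contradicts (\ref{kreiss}).

\subsubsection*{Condition (L) is sufficient}
We use the theorem of Gomilko and of Shi and Feng \cite{Go,SF}. It states that a closed, densely defined operator on a Hilbert space generates a $C_0$-semigroup if its resolvent exists for $\sigma>\sigma_0$ and, for every $f$,
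\begin{equation}\label{GSF}
\sup_{\sigma>\sigma_0}(\sigma-\sigma_0)\int_{\mathbb R}\big(\|R(\sigma+i\tau)f\|^2+\|R(\sigma+i\tau)^*f\|^2\big)\,d\tau<\infty .
\end{equation}
By (\ref{Kest}), it suffices to verify this for $R-K$.

The image of the line $\Re s=\sigma$ in the $\rho$-plane is a Lipschitz graph over the imaginary axis, with constant depending only on $n$. Divide it into arcs $\mathcal I_m$ of unit length. On each arc, $|\rho|$ and $y_*$ are constant up to bounded factors. We claim that
\begin{equation}\label{arc}
\int_{\mathcal I_m}\|G\|^2\,|d\rho|\le C(1+1/y_*).
\end{equation}
If $y_*\ge1$ somewhere on the arc, $G$ is bounded by (\ref{contr}) and (\ref{GS}). So we need only consider arcs next to a critical ray, on which $y\le C$ and hence $|z|\asymp1$.

On such an arc, (\ref{contr}) gives $|1+z\mu_l|\ge1-|z\mu_l|\ge cy$. If $\Sigma$ has size two, we also have
$$|w|^{1-n}\le Cy,\qquad \big|1-|\mu_1|\big|\le1-|z\mu_1|+Cy,$$
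$$|z|\,|\mu_1-\mu_2|\le|1+z\mu_1|+|1+z\mu_2| .$$
Applying (L) at $\Re w$, we obtain $X(w)\le C(|1+z\mu_1|+|1+z\mu_2|)$. By (\ref{GS}) and (\ref{inv}), for either size of $\Sigma$,
$$\|G\|\le C\sum_l|1+z\mu_l|^{-1}.$$
In the $w$-plane the arc is nearly horizontal. If $\mu_l\not\equiv0$, the argument of $z\mu_l$ therefore moves monotonically along it, with speed comparable to one, while $|z\mu_l|\le1-cy_*$. Hence $\int_{\mathcal I_m}|1+z\mu_l|^{-2}|d\rho|\le C/y_*$. This proves (\ref{arc}).

Finally, $\|e_j\|^2\le C/(1+y_*)$ and $d\tau=n|\rho|^{n-1}|d\rho|$. Thus (\ref{res}) and (\ref{arc}) give
$$
\int_{\mathcal I_m}\|(R-K)f\|^2d\tau\le C\,\frac{|\rho|^{1-n}}{1+y_*}\Big(1+\frac1{y_*}\Big)\sum_j\max_{\mathcal I_m}|\langle e_j,\check f\rangle|^2
=\frac C\sigma\sum_j\max_{\mathcal I_m}|\langle e_j,\check f\rangle|^2 .
$$
The same bound holds for $(R-K)^*f$, with $\bar f$ in place of $\check f$. Summing over $m$ by Lemma \ref{bessel} gives (\ref{GSF}).

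\subsubsection*{Convergence of the series}
Let $A$ be a generator. Call a group {\em slow} if one of its members satisfies $\Re s\ge-|s|^{1/2n}$. For the other groups, (\ref{proj}) and (\ref{damp}) show that $\sum\|\e^{tA}P_m\|<\infty$.

For a distant slow group, let $\Gamma_m$ be the boundary of the component that defines it. Its length is $O(|\rho|^{n-1})$. Since $\delta_0$ is small, on this component we can choose $\rho$ continuously within distance one of a ray $\arg\rho=\pm\pi/2n$.

On $\Gamma_m$ the matrices $S$ and $Z$ are bounded and $d(\rho)\ge c$. Hence $G$ is bounded there, by Lemma \ref{zeros}. The operator $K$ is holomorphic inside $\Gamma_m$, so (\ref{res}) gives
$$|\langle P_mf,\chi\rangle|\le C\sum_{i,j}\max_{\Gamma_m}|\langle e_i,\chi\rangle|\,\max_{\Gamma_m}|\langle e_j,\check f\rangle|\qquad(f,\chi\in L^2).$$
By Lemma \ref{zeros}, the points at which these maxima are attained satisfy the hypothesis of Lemma \ref{bessel}. The Cauchy--Schwarz inequality now shows that, for any finite set of such groups,
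$$\Big\|\sum_mP_mf\Big\|^2\le C\sum_m\sum_j\max_{\Gamma_m}|\langle e_j,\check f\rangle|^2\le C\|f\|^2 .$$
Thus $\sum P_mf$, taken over the slow groups, converges unconditionally. So does its image under the bounded operator $\e^{tA}$.

The whole series (\ref{series}) therefore defines a bounded operator. By Theorem \ref{T2} it agrees with $\e^{tA}$ on $C_c^\infty(0,L)$, and hence on $L^2$. \qed

\section{Conclusions}

Well posedness of a two-point problem is determined by the matrix $S$ and its critical block $\Sigma$. With homogeneous boundary conditions, every well posed problem has both an integral and a series representation. The three examples illustrate different parts of these results.

\vspace{2mm}
{\bf (a)} This problem is well posed for smooth data and has a series representation. It does not define a semigroup on $L^2$, because $\Sigma$ has a Jordan block on the unit circle.

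{\bf (b)} This problem is well posed, in either sense, exactly when $\Im\beta\le0$. Thus the correct number of conditions at each end does not suffice, even for uncoupled conditions.

{\bf (c)} This problem is well posed in $L^2$ and degenerate. Its solution is an absolutely convergent eigenfunction series for every $t>0$, although the eigenfunctions do not form a basis. The exponential growth of the residues is of order at most $\exp(C|s_m|^{1/3})$, and is outweighed by the decay of $\e^{s_mt}$. If general time-dependent boundary data are allowed, no eigenfunction series represents all solutions. In this sense the assertion of \cite{FP} is correct, and it is correct for the degenerate problems only.

\vspace{2mm}
The restriction $n\ge2$ is necessary. The problem $q_t+q_x=0$, $q(0,t)=0$ is well posed but has no eigenfunctions.

\end{document}
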